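\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Go}{\Gamma_{\mathrm{odd}}}
\newcommand{\Ge}{\Gamma_{\mathrm{ev}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\RRef}{Ref}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eu}{eu}

\newtheorem{thm}{Theorem}[section]
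\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Nielsen realization for del Pezzo surfaces\\ and the limits of equivariant connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n=\CP^2\#n\overline{\CP^2}$, which for $n\le 8$ underlies a del Pezzo surface of degree $9-n$. Lee proved that for $n\le 2$ a finite subgroup of $\Mod(M_n)=\pi_0(\Homeo^+(M_n))$ lifts to $\Diff^+(M_n)$ exactly when it is realized by a complex equivariant connected sum, and checked the same for the maximal finite subgroups when $n=3$. We solve the smooth Nielsen realization problem for all finite subgroups of $\Mod(M_3)$ and show that the equivalence holds for all of them. We then prove that it fails for every $n\ge 6$, and so in degrees $1$, $2$ and $3$. The counterexamples are actions of the dihedral group of order $12$. We also determine which maximal finite subgroups lift in every remaining degree.
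\end{abstract}

\section{Introduction}

Let $M$ be a closed, oriented, smooth manifold with mapping class group $\Mod(M):=\pi_0(\Homeo^+(M))$. A finite subgroup $G\le\Mod(M)$ \emph{lifts} if some subgroup of $\Diff^+(M)$ maps isomorphically onto it. Deciding which $G$ lift is the \emph{smooth Nielsen realization problem}. In dimension $2$ they all do (Kerckhoff \cite{kerckhoff}). In dimension $4$ some do not, for instance on the K3 manifold (Baraglia--Konno \cite{bk}, Farb--Looijenga \cite{fl}).

The \emph{del Pezzo manifolds} are $\Sph^2\times\Sph^2$ and
\[
M_n:=\CP^2\#n\overline{\CP^2}\qquad(0\le n\le 8),
\]
where $M_n$ underlies the del Pezzo surfaces of degree $9-n$. To produce finite group actions on them, Lee \cite{lee} introduced \emph{complex equivariant connected sums}. These are assembled from complex surfaces, taken with either orientation, on which the group acts by holomorphic and anti-holomorphic maps (Definition \ref{defn:cecs}). She showed that they account for every finite subgroup that lifts when the degree is at least $7$. In degree $6$ she treated the three maximal finite subgroups; two of them do not lift, and the problem for their subgroups was left open. Her theorems raise the following question.

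\begin{ques}\label{ques}
Let $M$ be a del Pezzo manifold. If a finite subgroup of $\Mod(M)$ lifts, must it be realized by a complex equivariant connected sum?
\end{ques}

\bigskip
\noindent
{\bf Main results.} Our first theorem settles degree $6$.

\begin{thm}[\bf Realizability classification in degree $6$]\label{thm:m3}
For a finite subgroup $G\le\Mod(M_3)$ the following are equivalent.
\begin{enumerate}
\item $G$ lifts to $\Diff^+(M_3)$.
\item $G$ is realized by a complex equivariant connected sum.
\item No conjugate of $G$ contains one of the groups of order $4$ or $8$ listed in Definition \ref{defn:forbidden}.
\end{enumerate}
\end{thm}

In particular, $G$ lifts as soon as a Sylow $2$-subgroup of $G$ does. All finite cyclic subgroups of $\Mod(M_2)$ lift (\cite[Corollary 1.2]{lee}), but in degree $6$ there are exactly two exceptions.

\begin{cor}[\bf Cyclic groups in degree $6$]\label{cor:cyclic}
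An element of finite order in $\Mod(M_3)$ is represented by a diffeomorphism of the same order if and only if it is not conjugate to one of the two elements
\[
\pm\RRef_{E_1-E_2}\RRef_{H-E_1-E_2-E_3}\RRef_{E_3}
\]
of order $4$.
\end{cor}

Here $H,E_1,\dots,E_n$ is the standard basis of $H_2(M_n;\Z)$ and $\RRef_v$ is the reflection in $v$. Our second theorem shows that the answer to Question \ref{ques} is no in general.

\begin{thm}[\bf Smooth but not a connected sum]\label{thm:exotic}
For every $n\ge 6$ there is a dihedral subgroup of order $12$ in $\Mod(M_n)$ which lifts to $\Diff^+(M_n)$ but is not realized by any complex equivariant connected sum.
\end{thm}

Note that no such connected sum even induces the same action on homology. The smallest example lives on the manifold underlying a cubic surface. It is obtained by gluing a conic bundle over a disk to the complement of a circle in $(\Sph^2\times\Sph^2)/\pm1$ and then blowing up.

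Finally, we extend \cite[Theorem 1.6]{lee} to all lower degrees. Let $W_n\le\Mod(M_n)$ be the Weyl group, that is, the stabilizer of the canonical class, and let $\pm W_n=\langle W_n,-I\rangle$.

\begin{thm}[\bf Maximal finite subgroups in low degree]\label{thm:maximal}
Let $4\le n\le 8$. A maximal finite subgroup of $\Mod(M_n)$ lifts if and only if $n=4$ and it is conjugate to $\pm W_4$.
\end{thm}

\begin{rmk}
Question \ref{ques} thus has a positive answer in degrees $d\ge6$ and a negative answer in degrees $d\le3$. We do not decide it in degrees $4$ and $5$.
\end{rmk}

\bigskip
\noindent
{\bf Related work.} The closest earlier results are those of \cite{lee}. We use its list of maximal finite subgroups of $\Mod(M_3)$, and its idea of finding a global fixed point among the isolated fixed points of an involution. Later work answered Question \ref{ques} positively for several classes of cyclic groups. Lee \cite{lee-inv} treated involutions of all del Pezzo manifolds. Lee--Lewis--Raman \cite{llr} treated elements of odd prime order and certain irreducible elements, and found elements of finite order that do not lift. On $\#n\CP^2$, Hambleton--Tanase \cite{ht} proved that every smooth action of a cyclic group of odd order has the same homology representation as an equivariant connected sum of linear actions.

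Baraglia \cite{baraglia} and Pesikoff \cite{pesikoff} obstructed lifts of $(\Z/2\Z)^4$ on connected sums of projective planes, and the proof of Theorem \ref{thm:maximal} is a rank argument of the same kind. Our blowups for $(\Z/2\Z)^2$ and $(\Z/2\Z)^3$ are the gluings of \cite[Lemma 3.2]{lee} and \cite[Section 2]{pesikoff}. Our obstructions for $M_3$ come mostly from equivariant cohomology, which Edmonds \cite{edmonds-trivial} and McCooey \cite{mccooey} applied to homologically trivial actions on $4$-manifolds.

\bigskip
\noindent
{\bf Outline of paper.} Section \ref{sec:mod} describes the finite subgroups of $\Mod(M_n)$ and the structure of complex equivariant connected sums. Section \ref{sec:nielsen} collects fixed point formulas (Subsection \ref{sec:tools}) and proves Theorem \ref{thm:m3} (Subsection \ref{sec:m3}) and Theorem \ref{thm:maximal} (Subsection \ref{sec:maximal}). Section \ref{sec:exotic} proves Theorem \ref{thm:exotic}; it can be read directly after Subsection \ref{sec:tools}.

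\section{Mapping class groups of del Pezzo manifolds}\label{sec:mod}

All group actions on $4$-manifolds below are smooth, faithful and orientation-preserving. We write $x\cdot y$ for the intersection form and identify $H_2$ with $H^2$.

\subsection{Finite subgroups of $\Mod(M_n)$}\label{sec:finite}

By Freedman and Quinn (\cite{freedman,quinn}; see also \cite{gghkp}), the action on $H_2(M_n;\Z)$ identifies $\Mod(M_n)$ with $\OO(1,n)(\Z)$. For $n\le9$ every mapping class contains a diffeomorphism (Wall \cite{wall}). So lifting, and being realized by a complex equivariant connected sum, depend only on the conjugacy class of $G$.

Let $3\le n\le 8$ and
\[
\Delta_n=\{H-E_1-E_2-E_3,\ E_1-E_2,\ \dots,\ E_{n-1}-E_n,\ E_n\}.
\]
The reflections in $\Delta_n$ generate a hyperbolic Coxeter group, and $\Mod(M_n)$ is its product with $\langle-I\rangle$ (Vinberg \cite{vinberg}). A finite subgroup of the Coxeter group fixes a point of hyperbolic space. It follows that every maximal finite subgroup of $\Mod(M_n)$ is conjugate to
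\begin{equation}\label{eq:maximal}
\langle -I,\ \RRef_v: v\in\Delta_n-\{v_0\}\rangle\qquad\text{for some }v_0\in\Delta_n-\{E_1-E_2\};
\end{equation}
see \cite[Lemma 2.8]{lee} and \cite[Section 2]{llr}. The choice $v_0=E_n$ gives $\pm W_n$.

For $n=3$ we use two orthogonal splittings $H_2(M_3;\Z)=\Lambda\oplus\Z\{e_1,e_2\}$. Put $S_i=H-E_i$, so that $S_i\cdot S_i=0$ and $S_1\cdot S_2=1$.
\[
\begin{array}{l|c|c|c}
 &\Lambda&(v_+,v_-)&(e_1,e_2)\\ \hline
\text{odd}&\Z\{H,E_3\}&(H,\ E_3)&(E_1,\ E_2)\\
\text{even}&\Z\{S_1,S_2\}&(S_1+S_2,\ S_1-S_2)&(H-E_1-E_2,\ E_3)
\end{array}
\]
Let $B_k$ be the group of signed permutation matrices of size $k$. The two splittings give two groups $\OO(\Lambda)\times B_2$ of order $32$, which we call $\Go$ and $\Ge$. In either one, $(\eps,\eta;w)$ denotes the element that multiplies $v_+$ by $\eps=\pm1$, multiplies $v_-$ by $\eta=\pm1$, and acts on $\Z\{e_1,e_2\}$ by $w\in B_2$. We regard $\eps$, $\eta$ and $\delta:=\det w$ as characters, and set
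\[
d=\RRef_{e_2},\qquad \sigma=\RRef_{e_1-e_2},\qquad \rho=\sigma d\in B_2,\qquad z=(+,+;-1).
\]
The elements of order $4$ are those with $w=\rho^{\pm1}$, and they all square to $z$.

The three groups \eqref{eq:maximal} for $n=3$ are $\pm W_3\cong(\Z/2\Z)^2\times\Sym_3$, the group $\Ge$, and
\[
\Gamma_H=\langle\RRef_H\rangle\times B_3\cong(\Z/2\Z)^2\times\Sym_4 .
\]
We write elements of $\Gamma_H$ as $(\eps;m)$ with $m\in B_3$. The group $\Go$ is a Sylow $2$-subgroup of $\Gamma_H$.

\subsection{Complex equivariant connected sums}

Let $G$ act on $N_1$ and let $K\le G$ act on $N_2$. Suppose that $p_1\in N_1$ has stabilizer $K$, that $p_2\in N_2$ is fixed by $K$, and that there is an orientation-reversing $K$-isomorphism $T_{p_1}N_1\to T_{p_2}N_2$. Attaching a copy of $N_2$ at each point of the orbit of $p_1$ gives a $G$-manifold $N_1\#(G\times_KN_2)$.

\begin{defn}[{\cite[Definition 2.4]{lee}}]\label{defn:cecs}
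\emph{Complex equivariant connected sums} form the smallest class of finite group actions, up to equivariant diffeomorphism, that is closed under this operation and contains every action by biholomorphisms and anti-biholomorphisms on a complex surface $N$ or on its reverse $\overline N$. Such an action on $M$ \emph{realizes} $G\le\Mod(M)$ if it is a lift of $G$.
\end{defn}

This class is closed under reversing orientation. Our constructions use the following form of the blowup.

\begin{lem}\label{lem:blowup}
Let a finite group $G$ act on a closed $4$-manifold $X$, let $p\in X$, and let $\lambda:G_p\to\{\pm1\}$ be a character occurring in the space $\bigwedge^+T_p^*X$ of self-dual forms of an invariant metric. Then there is an equivariant connected sum $X\#(G\times_{G_p}\overline{\CP^2})$ with second homology $H_2(X;\Z)\oplus\Ind_{G_p}^G\lambda$. It is a complex equivariant connected sum if $X$ is one.
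\end{lem}
\begin{proof}
A line in $\bigwedge^+$ with character $\lambda$ gives a complex structure $J$ on $T_pX$, compatible with the orientation, such that $gJg^{-1}=\lambda(g)J$. So $G_p$ acts on the projective completion $\CP^2$ of $(T_pX,J)$ by biholomorphisms and anti-biholomorphisms, and on its second homology by $\lambda$. Reverse the orientation of this $\CP^2$ and glue its origin to $p$.
\end{proof}

We call this \emph{blowing up $p$ with $\lambda$}. The whole orbit of $p$ is blown up.

\begin{lem}\label{lem:local}
Let an elementary abelian $2$-group $A$ act on a closed $4$-manifold and fix a point $p$. Then $A$ has rank at most $3$, and $\bigwedge^+\cong\bigwedge^-$ at $p$.
\begin{enumerate}
\item If $A$ has rank $2$, there are two cases. Either $p$ lies on a circle of $\Fix(A)$, and $\bigwedge^+$ and the normal space are each the sum of the three nontrivial characters. Or $p$ is isolated in $\Fix(A)$, and $T_p=2\lambda\oplus2\mu$ for distinct nontrivial characters $\lambda,\mu$; then one element of $A$ acts on $T_p$ as $-1$.
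\item If $A$ has rank $3$, a unique $\iota_p\in A$ acts on $T_p$ as $-1$, and $T_p$ is the sum of the four characters that are nontrivial on $\iota_p$. The kernel of each of them fixes a circle through $p$, and is the full stabilizer of the other points of this circle near $p$. Any nontrivial $\lambda$ with $\lambda(\iota_p)=1$ occurs in $\bigwedge^+$. Blowing up $p$ with $\lambda$ replaces it by two fixed points $q,q'$, where $\ker\lambda=\{1,\iota_p,\iota_q,\iota_{q'}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $T_p=\lambda_0\oplus\dots\oplus\lambda_3$. These characters generate the character group of $A$ and have trivial product, and $\bigwedge^\pm\cong\lambda_0\lambda_1\oplus\lambda_0\lambda_2\oplus\lambda_0\lambda_3$. This gives everything but the last sentence. For that, note that $A$ acts on the attached plane as the group generated by complex conjugation and the matrices $\diag(\pm1,\pm1,1)$, and the latter form $\ker\lambda$. The fixed points are the three coordinate points.
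\end{proof}

To rule out connected sums we need to know their possible summands.

\begin{lem}\label{lem:tree}
Let $(M,G)$ be a complex equivariant connected sum, with $M$ closed and simply connected and $b^+(M)=1$. Then $M$ is a connected sum, along a finite tree, of pieces that are permuted by $G$, and the stabilizer of each piece acts on it by biholomorphisms and anti-biholomorphisms. One piece, the \emph{root}, has $b^+=1$, and all others are copies of $\overline{\CP^2}$. If the root has $b_2\ge3$, it is a K\"ahler surface with its complex orientation.
\end{lem}
\begin{proof}
The first claim follows by induction from the definition. The pieces are simply connected and $b^+$ is additive. A simply connected compact complex surface $N$ is K\"ahler, has odd $b^+$, and satisfies $c_1^2\le 3c_2$ with equality only for $\CP^2$. The last fact follows from the classification of surfaces and the theorems of Miyaoka and Yau; see \cite{bhpv}. In terms of Betti numbers it reads $b^+(N)\le 2b^-(N)+1$. So $b^-(N)=0$ forces $N=\CP^2$, and $b^-(N)=1$ forces $b_2(N)=2$. Hence a piece with $b^+=0$ is $\overline{\CP^2}$, and a piece $\overline N$ with $b^+=1$ has $b_2=2$.
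\end{proof}

\section{Nielsen realization problem for del Pezzo manifolds}\label{sec:nielsen}

\subsection{Finite group actions on $4$-manifolds}\label{sec:tools}

Let $M$ be a closed, oriented, simply connected $4$-manifold, and let $g\ne1$ be an element of finite order in $\Diff^+(M)$. Its fixed set consists of points and surfaces, and the Lefschetz formula gives
\begin{equation}\label{eq:lefschetz}
\chi(\Fix(g))=2+\tr(g\mid H_2(M;\Z)).
\end{equation}
If the fixed surfaces are orientable, the $G$-signature theorem \cite{as} states that
\begin{equation}\label{eq:signature}
\tr(g\mid H^+)-\tr(g\mid H^-)=\sum_F\frac{F\cdot F}{\sin^2(\theta_F/2)}-\sum_p\cot\frac{\theta_p}{2}\cot\frac{\theta'_p}{2}.
\end{equation}
Here $H^\pm$ are invariant maximal definite subspaces of $H_2(M;\R)$, the sums run over the fixed surfaces and the isolated fixed points, and the $\theta$'s are the normal rotation angles.

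An involution has \emph{type} $(t,c)$ if $H_2(M;\Z)$ is a sum of $t$ trivial, $c$ sign and some regular representations.

\begin{prop}[{Edmonds, \cite[Proposition 2.4]{edmonds}}]\label{prop:edmonds}
If an involution of type $(t,c)$ has a fixed point, then the mod $2$ Betti numbers of its fixed set satisfy $\beta_1=c$ and $\beta_0+\beta_2=t+2$.
\end{prop}

By \eqref{eq:lefschetz} there is a fixed point whenever $c\ne t+2$. If moreover $t$ is odd, the number of isolated fixed points is odd, so any $2$-group centralizing the involution fixes one of them.

If $F$ is the union of the fixed surfaces of an involution $g$, then Arnold's congruence \cite{arnold} says that
\begin{equation}\label{eq:arnold}
x\cdot gx\equiv x\cdot F\pmod 2\qquad\text{for all }x\in H_2(M;\Z).
\end{equation}
Indeed, for a generic surface $S$ representing $x$, the involution acts on the finite set $S\cap gS$ with fixed set $S\cap F$.

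Next, let a finite group $B$ act on $M$ with a fixed point. By the Borel spectral sequence, each $B$-invariant $x\in H^2(M;\Z)$ has an \emph{extension} $\tilde x\in H^2_B(M;\Z)$. It is the Chern class of an equivariant line bundle, and it is unique up to adding an element of $H^2(B;\Z)=\Hom(B,\Sph^1)$. For a component $F$ of $\Fix(B)$ we have
\[
H^2_B(F;\Z)=H^2(B;\Z)\oplus H^2(F;\Z),
\]
and the first coordinate of $\tilde x|_F$ is the \emph{weight} of $\tilde x$ on $F$.

If $B$ is an elementary abelian $2$-group, then $H^*(B;\F_2)$ is the polynomial ring on the characters of $B$, written additively as linear forms. A weight $a$ reduces mod $2$ to $a^2$. The localization formula (\cite{ks,ap}) states that for $\xi\in H_B^*(M;\F_2)$,
\begin{equation}\label{eq:localization}
\int_M\xi=\sum_{F}\int_F\frac{\xi|_F}{\eu_F}
\end{equation}
in the fraction field of $H^*(B;\F_2)$. The sum runs over the components of $\Fix(B)$, and $\eu_F$ is the equivariant mod $2$ Euler class of the normal bundle. At an isolated point, $\eu_p$ is the product of the four linear forms occurring in $T_p$. By Lemma \ref{lem:local}, at an isolated fixed point $q$ of $(\Z/2\Z)^2$,
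\begin{equation}\label{eq:fourth}
\eu_q=\lambda^2\mu^2\ \text{ is not the fourth power of a linear form.}
\end{equation}

\begin{lem}\label{lem:rank3}
If $A\cong(\Z/2\Z)^3$ acts on $M$ with a fixed point, then $x\cdot x$ is even for every $A$-invariant $x\in H_2(M;\Z)$.
\end{lem}
\begin{proof}
The fixed points are isolated. Let $a_p$ be the weights of an extension $\tilde x$, and put $\Phi=\sum_p a_p^3/\eu_p$. Each $\eu_p$ is a product of distinct linear forms, so $\Phi$ has at most simple poles.

Fix a linear form $\lambda\neq0$. The points $p$ with $\lambda\mid\eu_p$ are those lying on circles of $\Fix(\ker\lambda)$. The group $A$ acts on such a circle through a reflection, so these points come in pairs $p,q$. For each pair, $a_p\equiv a_q$ modulo $\lambda$. Also $\eu_p/\lambda$ and $\eu_q/\lambda$ both reduce modulo $\lambda$ to the product of the three nonzero linear forms on $\ker\lambda$. Hence the poles along $\lambda$ cancel. So $\Phi$ is a polynomial, homogeneous of degree $-1$, and therefore $\Phi=0$.

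Extend the derivation $Sq^1$ to the fraction field. The four factors of $\eu_p$ sum to zero, so $Sq^1\eu_p=0$, while $Sq^1(a^3)=a^4$. By \eqref{eq:localization},
\[
x\cdot x\equiv\sum_p\frac{a_p^4}{\eu_p}=Sq^1\Phi=0.\qedhere
\]
\end{proof}

\subsection{Smooth Nielsen realization problem for $M_3$}\label{sec:m3}

We use the notation of Subsection \ref{sec:finite}.

\begin{defn}\label{defn:forbidden}
The \emph{forbidden groups} are the following subgroups of $\Go$:
\begin{enumerate}
\item[(a)] the groups generated by three distinct commuting reflections;
\item[(b)] $\langle(+,-;\rho),h\rangle$ with $\eta(h)\ne\delta(h)$, and $\langle(-,+;\rho),h\rangle$ with $\eps(h)\ne\delta(h)$;
\end{enumerate}
and the following subgroups of $\Ge$:
\begin{enumerate}
\item[(c)] $\langle(+,-;1),(-,+;1)\rangle$;
\item[(d)] $\langle z,h\rangle$ with $\eps(h)\ne\eta(h)$;
\item[(e)] $\langle(+,+;\rho),(+,+;d)\rangle$, \ $\langle(-,-;\rho),(+,+;d)\rangle$ \ and \ $\langle(+,+;\rho),(-,-;1)\rangle$.
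\end{enumerate}
The groups (c) and (d) have order $4$, and the others have order $8$.
\end{defn}

Each of $\Go$ and $\Ge$ has two maximal elementary abelian subgroups,
\[
T_d=\{w\in\{\pm1,\pm d\}\},\qquad T_\sigma=\{w\in\{\pm1,\pm\sigma\}\}.
\]
Both are generated by four commuting reflections. On either one, let $\alpha$ and $\beta$ be the two characters occurring in $\R\{e_1,e_2\}$, in any order. Then $\eps,\eta,\alpha,\beta$ is the basis of characters dual to the four reflections, and $\delta=\alpha\beta$.

\subsubsection{Subgroups that do not lift}

In the next three propositions we suppose that the given group $G$ lifts, and we identify it with its lift.

\begin{prop}\label{prop:ac}
The groups (a) and (c) do not lift.
\end{prop}
\begin{proof}
(a) The group $G$ is the kernel of one of $\eps,\eta,\alpha,\beta$ on $T_d$ or $T_\sigma$. It contains a reflection of type $(3,1)$, so it has a fixed point. By Lemma \ref{lem:rank3} it fixes none of $H,E_1,E_2,E_3$. Up to conjugacy this leaves
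\[
G=V\times\langle g\rangle,\qquad V=\langle(+,-;1),(-,+;1)\rangle,\qquad g=(+,+;\sigma).
\]
The four involutions $(\pm,\mp;1)$ and $(\pm,\mp;\sigma)$ have type $(3,1)$ or $(1,1)$. So each of them equals $\iota_p$ for some $p\in\Fix(G)$, and $G$ has at least four fixed points.

The set $\Fix(V)$ consists of points and circles, and has total Betti number at most $6$ by the Smith inequality. A circle contains at most two points of $\Fix(G)$, so the $g$-invariant components contribute at least $4$. Thus $g$ preserves every component of $\Fix(V)$ except possibly for one pair of points $q$ and $q'=gq$, and for these $\eu_q=\eu_{q'}$.

Let $\tilde x$ be a $V$-equivariant extension of $e_1$, with weights $a_F$. Then $\tilde y=\tilde x-g^*\tilde x$ extends $e_1-e_2$. It vanishes on every $g$-invariant component and has weight $a_q+a_{q'}$ at $q$ and $q'$. Since $e_1\cdot(e_1-e_2)$ is odd, \eqref{eq:localization} applied to $\tilde x\tilde y$ shows that the pair exists and that $1=(a_q+a_{q'})^4/\eu_q$. This contradicts \eqref{eq:fourth}.

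(c) Let $g$ be either reflection in $G$, and let $h=(-,-;1)$. Since $g$ has type $(2,0)$, its fixed set consists of spheres and points and has Euler characteristic $4$. By \eqref{eq:arnold}, the union of the spheres has odd intersection with both $S_1$ and $e_1$. As $h$ acts trivially on mod $2$ homology, it cannot exchange two of the spheres. So the class of each sphere lies in an eigenspace of $h$, that is, in $\Lambda$ or in $\Z\{e_1,e_2\}$. It follows that $\Fix(g)$ consists of exactly two spheres, and that $h$ reverses the orientation of one and preserves that of the other.

Hence $\Fix(G)$ consists of two isolated points $q,q'$ and at most one circle. Neither reflection has an isolated fixed point, so $h$ acts as $-1$ at $q$ and at $q'$, and $\eu_q=\eu_{q'}$. Choose an extension of $e_1$ with weight zero on the circle, if there is one. Applying \eqref{eq:localization} to its square gives $1=(a_q+a_{q'})^4/\eu_q$, again contradicting \eqref{eq:fourth}.
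\end{proof}

\begin{prop}\label{prop:b}
The groups (b) do not lift.
\end{prop}
\begin{proof}
Let $g=(+,-;\rho)$ and $x=H$, or let $g=(-,+;\rho)$ and $x=E_3$. The $g$-invariant classes are the multiples of $x$. Orient each fixed surface of $g$ so that $g$ rotates its normal bundle by $+\pi/2$, and let $[F]$ be the sum of their classes. Since $hgh^{-1}=g^{\delta(h)}$, we have $h[F]=\delta(h)[F]$. But $hx=-\delta(h)x$ by hypothesis. So $[F]=0$, and the surfaces contribute nothing to \eqref{eq:signature}.

The left side of \eqref{eq:signature} is $\pm2$. An isolated fixed point of $g$ contributes $\pm1$ if it is isolated in $\Fix(z)$, and $0$ otherwise. So $g$ fixes at least two isolated points of $\Fix(z)$. As $z$ has type $(2,2)$, the set $\Fix(z)$ consists of these two points and one connected surface $S$. By \eqref{eq:arnold}, $x\cdot S$ is odd.

Since $[F]=0$, it follows that $g$ does not fix $S$ pointwise. Since $\chi(\Fix(g))=2$, it then acts on $S$ as a free involution. Choose a $\langle g\rangle$-equivariant line bundle with Chern class $x$, and twist it by a character so that $z$ acts trivially over $S$. Its restriction to $S$ is then pulled back along the double cover $S\to S/\langle g\rangle$. So $x\cdot S$ is even, a contradiction.
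\end{proof}

For the remaining groups we use a cubic invariant. Let $B$ be a lifted subgroup of $\Ge$ that has a fixed point and acts trivially on $\Lambda$. For $(x,y)=(S_1,S_2)$ or $(S_2,S_1)$, choose extensions and put
\[
\phi_B(\tilde x,\tilde y)=\int_{M_3}\tilde x^2\tilde y\ \in H^2(B;\Z)=\Hom(B,\Sph^1).
\]
This is compatible with restriction to subgroups. Since $x\cdot x=0$ and $x\cdot y=1$,
\begin{equation}\label{eq:change}
\phi_B(\tilde x+\gamma,\tilde y+\gamma')=\phi_B(\tilde x,\tilde y)+2\gamma\qquad\text{for }\gamma,\gamma'\in H^2(B;\Z).
\end{equation}
So if $B$ is elementary abelian, the value does not depend on the extensions, and we write $\phi_B(x,y)$.

\begin{lem}\label{lem:phi}
For any involution representing $z\in\Ge$, the fixed set consists of two surfaces, and exactly one of $\phi_{\langle z\rangle}(S_1,S_2)$ and $\phi_{\langle z\rangle}(S_2,S_1)$ is nonzero.
\end{lem}
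\begin{proof}
The type of $z$ is $(2,2)$. So $\Fix(z)$ consists of a surface $F_0$ together with either two points $p,q$ or a second surface $F_1$. For $x\in\Lambda$ let $\tilde x$ be the extension with weight zero on $F_0$. Then $F_0$ contributes nothing to \eqref{eq:localization} for a product of two or more such classes. Write $H^*(\langle z\rangle;\F_2)=\F_2[\tau]$ and regard weights as elements of $\F_2$.

In the first case, \eqref{eq:localization} gives $x\cdot y\equiv a_p(x)a_p(y)+a_q(x)a_q(y)$ for $x,y\in\Lambda$. Since $\Lambda$ is even, $a_p=a_q$. Then $S_1\cdot S_2$ is even, which is false.

So the second case holds. Let $a(x)$ be the weight of $\tilde x$ on $F_1$, and let $b(x)=x\cdot F_1\in\F_2$. We have $\eu_{F_1}=\tau^2+w_1\tau+w_2$, so $\int_{F_1}1/\eu_{F_1}=\kappa\tau^{-4}$ for some $\kappa\in\F_2$. Now \eqref{eq:localization} gives
\[
x\cdot y\equiv a(x)b(y)+a(y)b(x)+\kappa\, a(x)a(y),\qquad
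\int_{M_3}\tilde x^2\tilde y\equiv\bigl(a(x)b(y)+\kappa\, a(x)a(y)\bigr)\tau^2 .
\]
Setting $x=y$ in the first formula shows that $\kappa\, a(x)=0$ for all $x$. Therefore
\[
\phi_{\langle z\rangle}(S_1,S_2)+\phi_{\langle z\rangle}(S_2,S_1)\equiv(S_1\cdot S_2)\,\tau^2\ne0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:de}
The groups (d) and (e) do not lift.
\end{prop}
\begin{proof}
(d) The element $h$ commutes with $z$ and sends $(S_1,S_2)$ to $\pm(S_2,S_1)$. So the two values in Lemma \ref{lem:phi} are equal, a contradiction.

(e) Order $\{x,y\}=\{S_1,S_2\}$ so that $\phi_{\langle z\rangle}(x,y)\neq0$. For the first two groups, let $g$ be the generator of order $4$ and let $B=\langle(+,+;d),z\rangle$. This group has a fixed point because $(+,+;d)$ has type $(3,1)$. The element $g$ normalizes $B$ and acts on $\Lambda$ by $\pm1$, so it preserves the character $\phi_B(x,y)$. It also exchanges the two reflections in $B$, whose product is $z$. Hence $\phi_B(x,y)$ is trivial on $z$, a contradiction.

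For the third group, let $g=(+,+;\rho)$ and $h=(-,-;1)$. Since $\chi(\Fix(g))=4$, the character $\phi=\phi_{\langle g\rangle}(\tilde x,\tilde y)$ is defined. It is nontrivial on $z$, so it has order $4$. Write $h^*\tilde x=-(\tilde x+\gamma)$ and $h^*\tilde y=-(\tilde y+\gamma')$. By \eqref{eq:change}, $\phi=-(\phi+2\gamma)$. So $\gamma$ also has order $4$ and is nontrivial on $z$. Thus for each component $F$ of $\Fix(z)$, the $\langle z\rangle$-weights of $\tilde x$ on $F$ and $hF$ differ.

Therefore $h$ exchanges the two surfaces of $\Fix(z)$. Since $\beta_1(\Fix(z))=2$, both are projective planes. The Lefschetz formula for the action of $g$ on $\Fix(z)$ now gives $\chi(\Fix(g))\le2$, a contradiction.
\end{proof}

\subsubsection{Subgroups that lift}

\begin{prop}\label{prop:models}
The following groups are realized by complex equivariant connected sums:
\begin{enumerate}
\item[(i)] the subgroups $\{\det m=1\}$, $\{\det m=\eps\}$ and $\{m\in\pm\Sym_3\}$ of $\Gamma_H$;
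\item[(ii)] the kernels of $\eps\eta$, $\eta\delta$, $\eps\eta\delta$ and $\eps\delta$ on $\Go$;
\item[(iii)] the subgroup $\{w=\pm1\}$ of $\Go$;
\item[(iv)] the subgroups $\langle(+,+;\rho),(-,-;d)\rangle$ and $\langle(-,-;\rho),(-,-;d)\rangle$ of $\Ge$.
\end{enumerate}
\end{prop}
\begin{proof}
For a finite group $K\le\SO(3)$, let $K\times\Z/2\Z$ act on $\CP^2$, with the second factor acting by complex conjugation. Its character on $H_2$ is $\eps$. A line $\ell\subset\R^3$ is a point of $\CP^2$. Let $\nu$ be the character by which its stabilizer acts on $\ell$, with conjugation acting trivially; this is also the determinant on $T_\ell\RP^2$. The space $\bigwedge^+$ at $\ell$ is spanned by the K\"ahler form and the real and imaginary parts of a complex volume form, so it equals $\eps\oplus\nu\oplus\eps\nu$. After blowing up $\ell$ with $\nu$, the group $K$ permutes the new exceptional classes and their negatives as it permutes the unit vectors on the lines of the orbit $K\ell$.

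(i) Let $K$ be the rotation group of the cube. Blowing up a coordinate axis with $\nu$ or with $\eps\nu$ gives the first two groups. For the third, let $K$ be the group of order $12$ preserving a regular hexagon, and blow up a line through opposite vertices with $\nu$.

(ii) Let $K=\{w\oplus\det w:w\in B_2\}$. Blow up the first axis, whose orbit has two points, with $\nu$. The third axis is fixed and has $\nu=\delta$. Blowing it up with $\eps$, $\delta$ or $\eps\delta$ gives the first three kernels. For the fourth, blow up only the third axis with $\delta$, and reverse the orientation. The positive class now has character $\delta$, and conjugation acts as $(+,-)$. The stabilizer of the first axis is elementary abelian, so by Lemma \ref{lem:local} we can still blow it up with $\nu$.

(iii) Write $w=\alpha\cdot1$, so that $\eps,\eta,\alpha$ is a basis of characters. Let $K$ be the diagonal subgroup of $\SO(3)$, and identify our group with $K\times\Z/2\Z$ compatibly with $\eps$. The elements $\iota_p$ at the three coordinate points are the three involutions of $\ker\eps$. Blow up the point with $\eta(\iota_p)=1$ with $\eta$, and the point with $\alpha(\iota_p)=1$ with $\alpha$. Then blow up one of the two fixed points created in the last step with $\alpha$ again.

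(iv) Let $\pi$ be the sign of the permutation underlying $w$. Let $(\eps,\eps;w)$ act on $\Sph^2\times\Sph^2$ by the pair of orthogonal matrices $(w\oplus\eps\delta,\ \diag(\pi,\pi,\eps))$. Both have determinant $\eps$, so this map is holomorphic or anti-holomorphic and acts on $H_2$ by $\eps$. The point $((0,0,1),(1,0,0))$ has stabilizer $\ker\pi\cong(\Z/2\Z)^2$ and lies on a fixed circle of this group. Blow it up with the nontrivial character by which $\ker\pi$ acts on $e_1$.
\end{proof}

\begin{prop}\label{prop:elementary}
Let $T$ be $T_d$ or $T_\sigma$, in $\Go$ or in $\Ge$. The kernel $G\le T$ of each of the characters $\eps\eta$, $\alpha\eps$, $\alpha\eta$, $\alpha\eps\eta$ is realized by a complex equivariant connected sum.
\end{prop}
\begin{proof}
In $\Go$, the kernel of $\eps\eta$ is covered by Proposition \ref{prop:models}. For $T_d\le\Go$, a permutation of $E_1,E_2,E_3$ turns the other three characters into $\eps\eta$, $\alpha\beta$ and $\eps\alpha\beta$ respectively, and these are covered too.

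In the remaining cases, $G\cong(\Z/2\Z)^3$ contains the reflection $r$ with $\beta(r)=-1$, and none of $\eps,\eta,\alpha,\beta$ is trivial on $G$. We first choose an action with a fixed point $o$ such that $\iota_o=r$.

In the odd case, let $G$ act on $\CP^2$ with character $\eps$, as in the proof of (iii) above, and let $o$ be the appropriate coordinate point. In the even case, consider the group of maps of $\CP^1\times\CP^1$ generated by
\[
(x,y)\mapsto(-x,-y),\qquad (x,y)\mapsto(\bar x,\bar y),\qquad (x,y)\mapsto(y,x),
\]
with the third map replaced by $(x,y)\mapsto(-x,y)$ if $G=\ker\eps\eta$. This is a copy of $(\Z/2\Z)^3$ with the same image in $\OO(\Lambda)$ as $G$. So we can identify it with $G$, compatibly with the action on $\Lambda$, in such a way that $r$ is the first map. Let $o=(0,0)$.

Suppose $T=T_\sigma$. The stabilizer of $\pm e_1$ in $G$ is $\ker\alpha\beta$, and it acts on $e_1$ by the nontrivial character $\alpha$. It does not contain $r$, so by Lemma \ref{lem:local} it is the stabilizer of a point on one of its fixed circles. Blow up this point with $\alpha$. In the odd case, also blow up $o$ with $\eta$.

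Suppose $T=T_d\le\Ge$. Blow up $o$ with $\alpha$. The involution generating $\ker\alpha\cap\ker\beta$ is not $r$, so it equals $\iota_q$ for one of the new fixed points $q$. Blow up $q$ with $\beta$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:m3} and its corollary}

\begin{proof}[Proof of Theorem \ref{thm:m3}]
Clearly (2) implies (1). Propositions \ref{prop:ac}, \ref{prop:b} and \ref{prop:de} show that (1) implies (3). Now assume (3). After conjugating, $G$ lies in $\pm W_3$, $\Gamma_H$ or $\Ge$. The group $\pm W_3$ is realized by biholomorphisms and anti-biholomorphisms of the del Pezzo surface of degree $6$ (\cite[Theorem 1.6 and Remark 1.7]{lee}). Every $2$-subgroup of $\Gamma_H$ is conjugate into $\Go$. This leaves four cases.

\medskip\noindent
\emph{Case 1: $G\le\Gamma_H$ and $3$ divides $|G|$.} We may assume that $G$ contains the cyclic permutation $u$ of $E_1,E_2,E_3$. The normalizer of $\langle u\rangle$ in $\Gamma_H$ is $\{m\in\pm\Sym_3\}$, which is realized by Proposition \ref{prop:models}(i). If $G$ does not normalize $\langle u\rangle$, it contains two subgroups of order $3$ of $\Gamma_H\cong(\Z/2\Z)^2\times\Sym_4$. These generate the tetrahedral group $\Alt_4$, which contains all diagonal $(+;m)$ with $\det m=1$.

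The set $\{\eps=1,\ \det m=-1\}$ consists of two cosets of $\Alt_4$, those of $\RRef_{E_3}$ and $\RRef_{E_1-E_2}$. If $G$ contains the first, it contains all three $\RRef_{E_i}$, which generate a group (a). If $G$ contains the second, it contains the elements $(+,+;\sigma)$ and $(+,-;\rho)$ of $\Go$, which generate a group (b). So $\det m$ is trivial on $G\cap\ker\eps$. Thus $\det m=1$ or $\det m=\eps$ on $G$, and Proposition \ref{prop:models}(i) applies.

\medskip\noindent
\emph{Case 2: $G\le\Go$ has an element of order $4$.} If $G$ contains $(+,-;\rho)$ or $(-,+;\rho)$, then by (b) it lies in $\ker\eta\delta$ or $\ker\eps\delta$. Otherwise $\eps\eta=1$ on all elements of order $4$. These generate $G\cap\ker\delta$, so $\eps\eta=1$ or $\eps\eta=\delta$ on $G$. In all cases Proposition \ref{prop:models}(ii) applies.

\medskip\noindent
\emph{Case 3: $G\le\Ge$ has an element $g$ of order $4$.} Then $z\in G$, so $\eps=\eta$ on $G$ by (d). The three nontrivial cosets of $\langle g\rangle$ in $\ker\eps\eta$ are represented by $(+,+;d)$, $(-,-;1)$ and $(-,-;d)$. By (e), $G$ contains neither of the first two. So Proposition \ref{prop:models}(iv) applies.

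\medskip\noindent
\emph{Case 4: $G\le T$, where $T$ is $T_d$ or $T_\sigma$.} Let $R$ be the group of characters of $T$ that are trivial on $G$.

In the odd case, (a) shows that $R$ is not contained in the group generated by any single one of $\eps,\eta,\alpha,\beta$. So $R$ contains one of the eleven products of at least two of them. Proposition \ref{prop:models}(ii) covers $\eps\eta$, $\eta\alpha\beta$, $\eps\eta\alpha\beta$ and $\eps\alpha\beta$. Proposition \ref{prop:models}(iii) covers $\alpha\beta$. Proposition \ref{prop:elementary} covers the other six, since $\alpha$ and $\beta$ may be interchanged.

In the even case, if $z\in G$ then $\eps\eta\in R$ by (d), and Proposition \ref{prop:elementary} applies. If $z\notin G$, then $R\not\subseteq\langle\eps,\eta,\alpha\beta\rangle$. By (c), also $R\not\subseteq\langle\alpha,\beta\rangle$. A group is not the union of two proper subgroups, so some element of $R$ lies in neither of these groups. It has the form $\alpha\theta$ or $\beta\theta$ with $\theta\in\{\eps,\eta,\eps\eta\}$, and Proposition \ref{prop:elementary} applies again.
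\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
The only cyclic forbidden groups are the groups (d) generated by $(+,-;\rho)$ and by $(-,+;\rho)$. None of the three maximal finite subgroups has an element whose order is a proper multiple of $4$. Finally, $\rho$ is conjugate in $B_2$ to $\rho^{-1}=-\rho$, and $(+,-;\rho)\in\Ge$ is the product of reflections in the statement.
\end{proof}

\subsection{Maximal finite subgroups of $\Mod(M_n)$ for $4\le n\le8$}\label{sec:maximal}

\begin{proof}[Proof of Theorem \ref{thm:maximal}]
Let $G$ be the group \eqref{eq:maximal}, and suppose that it lifts.

If $v_0\neq E_n$, then $G$ contains a group $A\cong(\Z/2\Z)^4$ generated by $-I$, $\RRef_{E_n}$, $\RRef_{E_1-E_2}$ and one more reflection. The last is $\RRef_{E_3}$ if $v_0=H-E_1-E_2-E_3$, and $\RRef_{H-E_1-E_2-E_3}$ otherwise. The involution $\RRef_{E_n}$ has type $(n,1)$, so exactly one component of its fixed set is a projective plane. The $2$-group $A$ preserves this plane, and fixes a point of it because $\chi(\RP^2)$ is odd. This contradicts Lemma \ref{lem:local}.

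So $G=\pm W_n$. If $n\ge5$, then $-I$ and the reflections in the orthogonal roots
\[
E_1-E_2,\qquad E_3-E_4,\qquad H-E_1-E_2-E_5,\qquad H-E_3-E_4-E_5
\]
generate a subgroup $A\cong(\Z/2\Z)^5$. By Lemma \ref{lem:local}, the size of every $A$-orbit is divisible by $4$. Hence so is the Euler characteristic of every closed invariant submanifold. But $\chi(\Fix(\RRef_{E_1-E_2}))=\chi(M_n)-2$ by \eqref{eq:lefschetz}, a contradiction.

Conversely, the blowup of $\CP^2$ at four real points in general position has automorphism group $W_4$ (\cite[Theorem 8.5.8]{dolgachev}). This group is generated by linear maps and a quadratic transformation, all defined over $\R$. They commute with complex conjugation, which represents $-I$. So $\pm W_4$ lifts.
\end{proof}

\section{A smooth action that is not a connected sum}\label{sec:exotic}

Throughout this section
\[
G=\langle u,s\rangle\times\langle j\rangle\cong\Sym_3\times\Z/2\Z,\qquad u^3=s^2=j^2=1,\qquad sus=u^{-1},
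\]
and $\omega=e^{2\pi i/3}$.

\subsection{Construction of the action}

We glue two $G$-manifolds along the $3$-manifold
\[
\Sigma=(\Sph^1\times\CP^1)/\bigl((\tau,\xi)\sim(-\tau,-\xi)\bigr),
\]
on which $G$ acts by
\[
u(\tau,\xi)=(\omega\tau,\xi),\qquad j(\tau,\xi)=(-\tau,\xi),\qquad s(\tau,\xi)=(\bar\tau,1/\bar\xi).
\]

The first is the conic bundle
\[
W=\{([x_0:x_1:x_2],\zeta)\in\CP^2\times\C:\ x_1x_2=(1+\zeta^3)x_0^2,\ |\zeta|\le2\}.
\]
It is a smooth complex surface with boundary, and it has three singular fibers, each a pair of lines. Let $u$ multiply $\zeta$ by $\omega^2$, let $j$ negate $x_0$, and let
\[
s([x_0:x_1:x_2],\zeta)=([\bar x_0:\bar x_2:\bar x_1],\bar\zeta).
\]
For $\tau\in\Sph^1$ put $f(\tau)=\tau^3\sqrt{8+\tau^{-6}}$, using the principal square root. Then $f(-\tau)=-f(\tau)$, $f(\omega\tau)=f(\tau)$ and $f(\bar\tau)=\overline{f(\tau)}$. Hence
\[
(\tau,\xi)\mapsto([1:f(\tau)\xi:f(\tau)/\xi],\ 2\tau^2)
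\]
is a $G$-equivariant isomorphism of $\CP^1$-bundles $\Sigma\to\partial W$.

The second comes from the orientable manifold
\[
P=(\Sph^2\times\Sph^2)/\bigl((v,v')\sim(-v,-v')\bigr),
\]
on which $\SO(3)$ acts diagonally. Let $\OO(2)\le\SO(3)$ be generated by the rotations about the third axis and by $s=\diag(1,-1,-1)$. Embed $G$ in $\OO(2)$ by letting $u$ and $j$ be the rotations by $2\pi/3$ and $\pi$.

Let $v=(0,1,0)$, and let $\gamma$ be the $\OO(2)$-orbit of $[v,v]$. It is a circle that generates $\pi_1(P)=\Z/2\Z$, and the stabilizer of $[v,v]$ is $\langle j,s\rangle$. The tangent space at $[v,v]$ is the sum of two copies of $v^\perp$, on each of which $j$ acts by $\diag(1,-1)$ and $s$ by $\diag(-1,1)$. So on the normal space to $\gamma$, the element $j$ acts by $\diag(1,-1,-1)$ and $s$ by $\diag(-1,1,1)$. On the unit normal sphere these are the maps $\xi\mapsto-\xi$ and $\xi\mapsto1/\bar\xi$. Therefore the boundary of an invariant open tubular neighborhood $U$ of $\gamma$ is $\OO(2)\times_{\langle j,s\rangle}\Sph^2=\Sigma$.

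Define the closed $G$-manifold
\[
X=(P-U)\cup_\Sigma W,
\]
and orient it by the complex orientation of $W$. This orientation is preserved by $G$.

\begin{lem}\label{lem:diffeo}
$X$ is diffeomorphic to $M_4$.
\end{lem}
\begin{proof}
We ignore the action. Blowing down one line in each singular fiber turns $W$ into $D^2\times\Sph^2$, compatibly with the fibration of the boundary. So $X\cong X_0\#3\overline{\CP^2}$, where $X_0$ is obtained from $P$ by surgery on $\gamma$ with some framing.

The manifold $P$ bounds $(\Sph^2\times D^3)/\pm1$. This is a disk bundle over $\RP^2$, so it has one handle of each of the indices $0$, $1$ and $2$. Attaching another $2$-handle along $\gamma$ gives a $5$-manifold bounded by $X_0$. Homotopic embedded circles in a $4$-manifold are isotopic. We may therefore assume that $\gamma$ runs once over the $1$-handle and misses the old $2$-handle. The new handle then cancels the $1$-handle, whatever its framing. What remains is a $0$-handle and one $2$-handle, which is a $D^3$-bundle over $\Sph^2$. So $X_0$ is an $\Sph^2$-bundle over $\Sph^2$, and $X\cong M_4$.
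\end{proof}

\begin{lem}\label{lem:lattice}
There is an orthogonal splitting $H_2(X;\Z)=\Lambda\oplus\Z\{e_1,e_2,e_3\}$, with $e_i\cdot e_k=-\delta_{ik}$, such that:
\begin{enumerate}
\item $u$ permutes the $e_i$ cyclically, $s$ fixes $e_1$ and exchanges $e_2$ with $e_3$, and $j$ fixes each $e_i$;
\item $u$ and $j$ act trivially on $\Lambda$, and $s$ acts on it by $-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be the class of a fiber of $W$. It is fixed by $u$ and $j$, it is negated by $s$, and $F\cdot F=0$. The key point is that $F$ is divisible by $2$.

Let $S\subset X$ be a closed oriented surface transverse to $\Sigma$. The cycle $S\cap\Sigma$ is homologous in $P$ to $\pm(S\cdot F)\gamma$, and it bounds in $P$. So $S\cdot F$ is even. By unimodularity, $F=2F_0$ for a unique class $F_0$. A curve in $\Sigma$ running twice along $\gamma$ bounds both in $P-U$ and in $W$. This gives a class that meets $F$ twice, so $F_0\ne0$.

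Let $C$ be the class of the line $\{x_1=0,\ \zeta=-1\}$. Then $C\cdot C=-1$, $C\cdot F=0$ and $jC=C$. The map $s$ sends this line anti-holomorphically to the other line in the same fiber, so $sC=-(F-C)$. Hence $e_1=C-F_0$ is fixed by $s$ and $j$. Put $e_2=ue_1$ and $e_3=u^2e_1$. The classes $C$, $uC$ and $u^2C$ lie in different fibers, so $e_i\cdot e_k=-\delta_{ik}$. This proves (1).

The orthogonal complement $\Lambda$ is unimodular of rank $2$ and contains the nonzero isotropic class $F_0$. An isometry of such a lattice that multiplies $F_0$ by $\pm1$ is multiplication by the same sign. This proves (2).
\end{proof}

The element $j$ acts trivially on $H_2(X;\Z)$. Two more blowups make the action on homology faithful.

\begin{prop}\label{prop:action}
For every $n\ge6$, the group $G$ acts on $M_n$ with an invariant orthogonal splitting
\begin{equation}\label{eq:rep}
H_2(M_n;\Z)=L\oplus\Z\{e_1,e_2,e_3\},
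\end{equation}
where the action on the $e_i$ is as in Lemma \ref{lem:lattice}. On $L$ we have $u=1$ and $s=-1$, while $j$ permutes a basis nontrivially and fixes a class of positive square. In particular, $G$ embeds in $\Mod(M_n)$.
\end{prop}
\begin{proof}
The points $([1:\xi:\bar\xi],0)\in W$ with $|\xi|=1$ have stabilizer $\langle u,s\rangle$ and are exchanged in pairs by $j$. Perform the complex blowup at $\lfloor(n-4)/2\rfloor\ge1$ such pairs. The exceptional classes are fixed by $u$, negated by $s$ and exchanged in pairs by $j$.

If $n$ is odd, also blow up the $G$-fixed point $[v',v']\in P-U$, where $v'=(0,0,1)$. Its tangent space is a sum of two planes, on each of which $u$ and $j$ are rotations and $s$ is a reflection. One of the two complex structures $(i,\pm i)$ is compatible with the orientation. It commutes with $u$ and $j$ and anticommutes with $s$. So Lemma \ref{lem:blowup} gives one more class that is fixed by $u$ and $j$ and negated by $s$.

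Let $L$ be spanned by $\Lambda$ and the new classes. The kernel of the action on the $e_i$ is $\langle j\rangle$, which acts faithfully on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exotic}}

By Proposition \ref{prop:action}, it suffices to prove the following.

\begin{prop}
No complex equivariant connected sum $(M_n,G)$ induces the representation \eqref{eq:rep}.
\end{prop}
\begin{proof}
Suppose that one does, and decompose it as in Lemma \ref{lem:tree}.

\medskip\noindent
\emph{Step 1: the classes $e_i$ come from three copies of $\overline{\CP^2}$.} Write $H_2(M_n;\Z)=L_0\oplus L_1$, where $L_0$ is the homology of the root and $L_1$ is spanned by the classes of the other pieces. This splitting is orthogonal and $G$-invariant. The lattice of $s$-invariant classes is $\Z\{e_1,e_2+e_3\}$, which is negative definite. Both components of $e_1$ lie in it, and their squares add up to $-1$. So $e_1\in L_0$ or $e_1\in L_1$.

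Suppose $e_1\in L_0$. Then $e_2,e_3\in L_0$ as well, so the root is a K\"ahler surface with its complex orientation. A holomorphic involution would fix a K\"ahler class, so $s$ is anti-holomorphic on the root. It therefore negates the canonical class $K$, and hence $K\cdot e_1=0$. This contradicts $K\cdot e_1\equiv e_1\cdot e_1\pmod2$.

So $e_1\in L_1$. The only vectors of square $-1$ in $L_1$ are the classes of the pieces and their negatives. Hence there are pieces $Y_1,Y_2,Y_3\cong\overline{\CP^2}$ with $H_2(Y_i;\Z)=\Z e_i$, and $G$ permutes them as it permutes the $e_i$.

\medskip\noindent
\emph{Step 2: cutting them off.} The three pieces are equally far from the root in the tree. For each $i$, cut the neck that leads from $Y_i$ toward the root, discard the side containing $Y_i$, and fill in a ball with center $p_i$. We obtain a closed, simply connected $G$-manifold $M'$ with $b^+=1$, and three distinct points $p_1,p_2,p_3\in M'$ that are cyclically permuted by $u$.

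The lattice $H_2(M';\Z)$ is a $G$-invariant orthogonal summand of $L$. So $u=1$ and $s=-1$ on it. Since $j$ permutes a basis of $L$, we have $H^1(\langle j\rangle;L)=0$, and this passes to summands. Thus on $M'$ the involution $j$ has $c=0$. It follows that $s$ and $sj=-j$ both have $t=0$. Both of them act by $-1$ on $H^+$.

\medskip\noindent
\emph{Step 3: the $p_i$ are isolated fixed points of $j$.} The group $\langle s,j\rangle$ fixes $e_1$, so it acts on $Y_1$ holomorphically. Its representation on $T_{p_1}M'$ is therefore that of a complex vector space, and it cannot fix exactly a line. By Lemma \ref{lem:local}, $p_1$ is an isolated fixed point of one of $s$, $sj$ and $j$.

Suppose it is isolated for $g\in\{s,sj\}$. Since $t=0$, Proposition \ref{prop:edmonds} shows that the fixed set of $g$ in $M'$ is two points. Then $g$ has trace $0$ by \eqref{eq:lefschetz}, so the left side of \eqref{eq:signature} is $-2$. The right side is $0$, a contradiction. So $p_1$ is isolated in $\Fix(j)$, and so are $p_2$ and $p_3$.

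\medskip\noindent
\emph{Step 4: counting fixed points.} Since $c=0$, the set $\Fix(j)\subset M'$ consists of spheres and points. The set $\Fix(uj)$ is the fixed set of $u$ on $\Fix(j)$. A $u$-invariant component of $\Fix(j)$ contributes its own Euler characteristic to $\chi(\Fix(uj))$. The other components, which include $p_1$, $p_2$ and $p_3$, contribute nothing. Hence
\[
\chi(\Fix(uj))\le\chi(\Fix(j))-3.
\]
But $u$ acts trivially on $H_2(M';\Z)$, so these two Euler characteristics are equal by \eqref{eq:lefschetz}. This contradiction completes the proof.
\end{proof}

\end{document}
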